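\documentclass[11pt]{amsart}
\usepackage{amssymb,hyperref}

\newcommand{\eps}{\varepsilon}
\newcommand{\cF}{\mathcal F}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\1}{\mathbf 1}
\newcommand{\cov}{\operatorname{cov}}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\bias}{\mathrm{bias}}
\newcommand{\diff}{\mathrm{diff}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{algo}[theorem]{Algorithm}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Averaged stochastic approximation by backward contraction]{A short proof of the central limit theorems for averaged and multilevel stochastic approximation}
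\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Dereich's central limit theorem for weighted Ruppert-Polyak averages, in its full generality. The matrices that express the average in terms of the perturbations are defined by a recursion running backwards in time. This recursion is a contraction, and one induction replaces the asymptotic analysis of matrix products. The multilevel central limit theorems in the slow and the critical regime then follow from one common verification.
\end{abstract}

\maketitle

\section{Introduction}

Let $D\subset\R^d$ be closed and let $f:D\to\R^d$ be a measurable function whose values can only be simulated with noise and bias. The algorithm of Robbins and Monro \cite{RM51} searches for a zero of $f$, and Ruppert \cite{Rup88} and Polyak and Juditsky \cite{PJ92} showed that its iterates should be averaged. Combinations with the multilevel method \cite{Gil08} were introduced in \cite{Fri16,DMG19}.

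Dereich \cite{Der19} proved a central limit theorem for weighted averages which, unlike the earlier one of Mokkadem and Pelletier \cite{MP11}, needs no regular variation. From it he deduced two limit theorems for multilevel schemes. This article gives simpler proofs of all three results. The only limit theorem for distributions that we quote is the martingale central limit theorem, which \cite{Der19} uses as well.

We write $|\cdot|$ for the Euclidean norm, $I$ for the identity matrix and $\dagger$ for transposition. The symbols $\cO$, $o$, $\sim$ and $\asymp$ (equal order) refer to large indices. Convergence in law or in probability \emph{on an event} is meant under the conditional probability given that event. Statements on null events are void.

\subsection{CLT for Ruppert-Polyak averaging}

On a filtered probability space $(\Omega,\cF,(\cF_n),\P)$ consider
\begin{equation}\label{sa}
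\theta_n=\Pi\bigl(\theta_{n-1}+\gamma_n(f(\theta_{n-1})+R_n+D_n)\bigr),\qquad
\bar\theta_n=\frac1{\bar b_n}\sum_{k=1}^nb_k\theta_k .
\end{equation}
Here $\theta_0\in D$ and $\gamma_n,b_n>0$ are deterministic, $\bar b_n=b_1+\dots+b_n$, the process $(R_n)$ is adapted, and $(D_n)$ is a martingale difference sequence. The measurable map $\Pi$ fixes the points of $D$ and sends all other points to $\partial D$.

\begin{defi}
An interior point $\theta^*$ of $D$ is an \emph{$L$-contracting zero} if $f(\theta^*)=0$ and $f$ has at $\theta^*$ a derivative $H$ all of whose eigenvalues have real part less than $-L$.

A sequence $(p_k)$ of positive reals is \emph{well spread} if its partial sums satisfy $P_n\to\infty$, and $P_{\ell(n)}\sim P_n$ for all integer sequences $\ell(n)\le n$ with $\ell(n)\sim n$.
\end{defi}

\begin{theorem}[{\cite[Theorem 1.2]{Der19}}]\label{main}
Let $\theta^*$ be an $L$-contracting zero with $L>0$, let $\lambda\in(0,1]$, and let $(\delta_n^\bias)$, $(\delta_n^\diff)$, $(\delta_n)$ be sequences of positive reals. Put $\Omega^*=\{\theta_n\to\theta^*\}$,
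$$
B_n=\sum_{k=1}^nb_k\delta_k^\bias,\quad S_n=\Bigl(\sum_{k=1}^n(b_k\delta_k^\diff)^2\Bigr)^{1/2},\quad
\eps_n^\bias=\frac{B_n}{\bar b_n},\quad \eps_n^\diff=\frac{S_n}{\bar b_n}.
$$
Assume the following for some $\eps'>0$, $\mu\in\R^d$ and $\Gamma\in\R^{d\times d}$.
\begin{enumerate}
\item[(A)] $\gamma_n\downarrow0$, $n\gamma_n\to\infty$, $\gamma_{n-1}=\cO(\gamma_n)$,
$$
q_n:=\frac{b_{n+1}\gamma_n}{b_n\gamma_{n+1}}=1+o(\gamma_n)\quad\text{and}\quad
\limsup_{n\to\infty}\frac1{\gamma_n}\Bigl(1-\frac{\delta_n}{\delta_{n-1}}\Bigr)\le L.
$$
\item[(B)] $|f(\theta)-H(\theta-\theta^*)|=\cO(|\theta-\theta^*|^{1+\lambda})$ as $\theta\to\theta^*$.
\item[(C)] The sequences $(b_k\delta_k^\bias)$ and $((b_k\delta_k^\diff)^2)$ are well spread.
\item[(D)] $R_n/\delta_n^\bias\to\mu$ almost surely on $\Omega^*$, and
$$\E[\1_{\{|\theta_{n-1}-\theta^*|<\eps'\}}|R_n|^2]=\cO(\delta_n^2).$$
\item[(E)] $(\delta_n^\diff)^{-2}\cov(D_n|\cF_{n-1})\to\Gamma$ almost surely on $\Omega^*$,
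$$\E[\1_{\{|\theta_{n-1}-\theta^*|<\eps'\}}|D_n|^2]=\cO(\delta_n^2/\gamma_n),$$
and for every $\eps>0$, in probability on $\Omega^*$,
$$
S_n^{-2}\sum_{k=1}^nb_k^2\,\E[\1_{\{b_k|D_k|>\eps S_n\}}|D_k|^2\,|\,\cF_{k-1}]\to0 .
$$
\item[(F)] $\sum_{k=1}^nb_k\delta_k^{1+\lambda}=o(B_n+S_n)$.
\end{enumerate}
Then there is an adapted sequence $(\vartheta_n)$ such that on $\Omega^*$
$$
\frac{\vartheta_n-\theta^*}{\eps_n^\bias}\to-H^{-1}\mu\ \text{ in probability}
\qquad\text{and}\qquad
\frac{\bar\theta_n-\vartheta_n}{\eps_n^\diff}\Rightarrow\cN(0,\Sigma),
$$
where $\Sigma=H^{-1}\Gamma(H^{-1})^\dagger$.
\end{theorem}

Our (F) is slightly weaker than the condition in \cite{Der19}, which asks for $o(B_n)$ or $o(S_n)$. The other assumptions are the same. If $\eps_n^\bias=\cO(\eps_n^\diff)$, the two conclusions combine to give, on $\Omega^*$,
\begin{equation}\label{combined}
(\eps_n^\diff)^{-1}(\bar\theta_n-\theta^*+\eps_n^\bias H^{-1}\mu)\Rightarrow\cN(0,\Sigma).
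\end{equation}

As in \cite{Sac58,PJ92,Der19}, we write the average as a matrix-weighted sum of the perturbations and control the nonlinearity by an $L^2$-bound. The main task is to show that most of the matrix weights are close to $-H^{-1}$. For plain averages this goes back to \cite[Lemma 1]{PJ92}. In the present generality it is the outcome of Lemma 2.2 to Lemma 2.6 of \cite{Der19}. These pass to continuous time, compare matrix products with matrix exponentials, and estimate three error terms. A variant of that result is used by Dereich and Kassing \cite{DK23}, and the recent work of Dereich and Jentzen \cite{DJ26} quotes it from there.

We never expand the weights into products. They solve the adjoint of the linearised recursion. This is a standard device, and our point is that the adjoint recursion contracts towards $-H^{-1}$. A single algebraic identity, \eqref{key} below, therefore replaces that chain of lemmas. We then apply the weights directly to the nonlinear iteration, so that the three auxiliary linear processes of \cite{Der19} and their separate limit theorems are not needed either. To work on $\Omega^*$ we approximate it by predictable events, an idea found in Fort \cite{For15}. The weights are treated in Section~\ref{sec:lin}, the theorem is proved in Section~\ref{sec:main}, and the $L^2$-bound is proved in the appendix.

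\begin{rem}[Ordinary summation by parts]
Under stronger assumptions one can avoid matrix weights by summing by parts and applying the $L^2$-bound to what remains, as in \cite{For15}. For the boundary term this requires $b_n\delta_n/\gamma_n=o(B_n+S_n)$, which is not available here. For example, $b_n=\delta_n^\diff=\lambda=1$, $\delta_n^\bias=1/n$, $\delta_n=n^{-1/3}$ and $\gamma_n=n^{-9/10}$ satisfy (A), (C) and (F), but $b_n\delta_n/\gamma_n=n^{17/30}$ while $B_n+S_n\sim n^{1/2}$.
\end{rem}

\subsection{Averaged multilevel stochastic approximation in the slow regime}\label{sec:slow}

Let $f(\theta)=\E[F(\theta,U)]$ for a random variable $U$, and let $\theta^*$ be a $0$-contracting zero satisfying (B). Let $F_1,F_2,\dots$ be product measurable approximations of $F$ with finite means $f_k(\theta)=\E[F_k(\theta,U)]$. Put $F_0=0$ and $\Delta_k=F_k-F_{k-1}$. One evaluation of $\Delta_k$ at $\theta$ has a measurable cost $C_k(\theta)>0$.

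Fix $M>1$, $\beta\in(0,1]$ and $\alpha>\beta/2$. In the following conditions, limits are joint limits as $\theta\to\theta^*$ and $k\to\infty$, suprema run over $k\in\N$ and $\theta$ in a neighbourhood $O$ of $\theta^*$, and $q>2$ is fixed:
\begin{gather}
M^{\alpha k}(f_k(\theta)-f(\theta))\to\mu,\tag{BIAS}\\
M^{\beta k}\cov(\Delta_k(\theta,U))\to\Gamma,\tag{VAR}\\
\sup M^{\beta k}\,\E\bigl[|\Delta_k(\theta,U)-\E[\Delta_k(\theta,U)]|^q\bigr]^{2/q}<\infty,\tag{TAIL}\\
M^{-k}C_k(\theta)\to\kappa_C>0\quad\text{and}\quad\sup M^{-k}C_k(\theta)<\infty.\tag{COST}
\end{gather}

\begin{algo}\label{algo}
Given levels $s_n\in\N$ and parameters $\kappa_K>0$, $\varphi$, $\rho$, $\psi$, put
$$
\gamma_n=n^{-\psi},\quad b_n=n^\rho,\quad K_n=\kappa_K(\varphi+1)n^\varphi,\quad
N_{k,n}=\bigl\lceil K_nM^{-s_n}M^{\frac{\beta+1}2(s_n-k)}\bigr\rceil .
$$
With independent copies $U_{n,k,l}$ of $U$, iterate
$$
\theta_n=\Pi(\theta_{n-1}+\gamma_nW_n),\qquad
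W_n=\sum_{k=1}^{s_n}\frac1{N_{k,n}}\sum_{l=1}^{N_{k,n}}\Delta_k(\theta_{n-1},U_{n,k,l}).
$$
The output is $\bar\theta_n$, at the price $\cost_n=\sum_{m=1}^n\sum_{k=1}^{s_m}N_{k,m}C_k(\theta_{m-1})$.
\end{algo}

We abbreviate
$$
\nu=2\alpha-\beta+1,\quad \mathfrak r=\frac\alpha\nu,\quad \tau=(\varphi+1)\mathfrak r,\quad
w=\frac{\rho+1}{\varphi+1},\quad \kappa_w=\frac w{\sqrt{2w-1}},
$$
and require in both regimes
\begin{equation}\label{par}
\varphi>\frac1{2\alpha-\beta},\qquad w>\frac12,\qquad\Bigl(1-\frac{2\lambda\tau}{1+\lambda}\Bigr)_+<\psi<1 .
\end{equation}
For $u>0$ and $u+v>0$ let
$$
\Psi_{u,v}(\xi)=M^{-(u+v)\xi}\Bigl(M^{u\xi}-1+\frac{M^u-1}{M^{u+v}-1}\Bigr).
$$

\begin{theorem}[{\cite[Theorem 1.8]{Der19}}]\label{slow}
Let $\beta<1$ and assume (BIAS), (VAR), (TAIL) and \eqref{par}. For $\kappa_s>0$ put
$$
y_n=\log_M\bigl(\kappa_s(K_1+\dots+K_n)^{1/\nu}\bigr),\quad s_n=\max(\lfloor y_n\rfloor,1),\quad\xi_n=y_n-s_n,
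$$
and, with $h=(1-M^{-(1-\beta)/2})^{-1}$,
\begin{align*}
e_n^\bias&=\kappa_s^{-\alpha}\,\Psi_{w\nu,-\alpha}(\xi_n)\,(\kappa_Kn^{\varphi+1})^{-\mathfrak r},\\
e_n^\diff&=\kappa_w\sqrt{h\,\kappa_s^{1-\beta}\,\Psi_{(2w-1)\nu,1-\beta}(\xi_n)}\;(\kappa_Kn^{\varphi+1})^{-\mathfrak r}.
\end{align*}
Then on $\Omega^*$
$$
(e_n^\diff)^{-1}(\bar\theta_n-\theta^*+e_n^\bias H^{-1}\mu)\Rightarrow\cN(0,\Sigma).
$$
Under (COST) one has $\kappa_Kn^{\varphi+1}\sim\cost_n/(h\kappa_C)$ on $\Omega^*$, which expresses both rates in terms of the cost.
\end{theorem}

\subsection{Averaged multilevel stochastic approximation in the critical regime}

We keep the setting of Section~\ref{sec:slow} and take $\beta=1$. It now suffices that, for some sequence $\alpha_k\to\alpha$,
\begin{equation}
\limsup_{\theta\to\theta^*,\,k\to\infty}M^{\alpha_kk}|f_k(\theta)-f(\theta)|<\infty.\tag{BIAS$^*$}
\end{equation}

\begin{theorem}[{\cite[Theorem 1.11]{Der19}}]\label{crit}
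Let $\beta=1$ and assume (BIAS$^*$), (VAR), (TAIL) and \eqref{par}. Let the levels satisfy
$$
M^{-\alpha_{s_n}s_n}=o\bigl(n^{-\frac{\varphi+1}2}\sqrt{\log n}\bigr)\quad\text{and}\quad 2\alpha s_n\sim\log_Mn^{\varphi+1}.
$$
Then on $\Omega^*$
$$
\frac{\bar\theta_n-\theta^*}{e_n^\diff}\Rightarrow\cN(0,\Sigma),\qquad\text{where}\quad
e_n^\diff=\kappa_w\sqrt{\frac{\log_Mn^{\varphi+1}}{2\alpha\kappa_Kn^{\varphi+1}}}.
$$
Under (COST) one has on $\Omega^*$
$$
e_n^\diff\sim\frac{\kappa_w\sqrt{\kappa_C}}{2\alpha}\,\frac{\log_M\cost_n}{\sqrt{\cost_n}}.
$$
\end{theorem}

The last two theorems are proved in Sections~\ref{sec:pslow} and~\ref{sec:pcrit}.

\section{The weights of the Ruppert-Polyak average}\label{sec:lin}

We use one elementary inequality, backwards in time here and forwards in time in the appendix. For $u_0,\eta\ge0$ and $a_j\in[0,1]$,
\begin{equation}\label{ind}
u_j\le(1-a_j)u_{j-1}+a_j\eta\ \ (1\le j\le N)\quad\Longrightarrow\quad u_N\le\eta+u_0e^{-(a_1+\dots+a_N)}.
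\end{equation}
Indeed, the hypothesis says that $u_j-\eta\le(1-a_j)(u_{j-1}-\eta)$.

We also use the classical Lyapunov norm. Choose $c>0$ so that the eigenvalues of $H$ have real part less than $-(L+3c)$, and put $\|x\|^2=\int_0^\infty e^{2(L+3c)t}|e^{tH}x|^2\,dt$. Integrating the derivative of the integrand shows that the associated inner product satisfies $\langle x,Hx\rangle\le-(L+3c)\|x\|^2$. Expanding $\|x+\gamma Hx\|^2$ then gives, in the induced operator norm,
\begin{equation}\label{contr}
\|I+\gamma H\|\le1-(L+2c)\gamma\qquad\text{for all small }\gamma>0.
\end{equation}

\begin{prop}\label{weights}
Under (A) there is a bounded family of deterministic matrices $(G_{k,n})_{1\le k\le n}$ with the following properties.
\begin{enumerate}
\item[(i)] If $x_0=0$ and $x_k=(I+\gamma_kH)x_{k-1}+\gamma_k\Upsilon_k$ for all $k$, then
$$\sum_{k=1}^nb_kx_k=\sum_{k=1}^nb_kG_{k,n}\Upsilon_k.$$
\item[(ii)] If $(p_k)$ is well spread, then $\sum_{k=1}^np_k\|G_{k,n}+H^{-1}\|=o(P_n)$.
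\end{enumerate}
\end{prop}

\begin{proof}
Define
\begin{equation}\label{back}
G_{n,n}=\gamma_nI,\qquad G_{k,n}=\gamma_kI+q_kG_{k+1,n}(I+\gamma_{k+1}H)\quad(k<n).
\end{equation}
Substitute $\Upsilon_k=(x_k-(I+\gamma_kH)x_{k-1})/\gamma_k$ on the right of (i). Since $b_{k+1}/\gamma_{k+1}=q_kb_k/\gamma_k$, the recursion \eqref{back} says precisely that each $x_k$ receives the coefficient $b_kI$. This proves (i).

Put $E_{k,n}=G_{k,n}+H^{-1}-\gamma_kI$, so that $E_{n,n}=H^{-1}$. Because $(H^{-1}-\gamma I)(I+\gamma H)=H^{-1}-\gamma^2H$, the recursion becomes
\begin{equation}\label{key}
E_{k,n}=q_kE_{k+1,n}(I+\gamma_{k+1}H)+(1-q_k)H^{-1}+q_k\gamma_{k+1}^2H .
\end{equation}
By (A), $q_k=1+o(\gamma_{k+1})$. So the last two terms are $o(\gamma_{k+1})$, and they do not depend on $n$. Given $\eta>0$, by \eqref{contr} there is an $m$ with $\gamma_m\le\min(\eta,1/L)$ such that
$$
\|E_{k,n}\|\le(1-L\gamma_{k+1})\|E_{k+1,n}\|+L\gamma_{k+1}\eta\qquad(m\le k<n).
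$$
Apply \eqref{ind} from $n$ down to $k$. As the step sizes decrease,
\begin{equation}\label{bound}
\|G_{k,n}+H^{-1}\|\le2\eta+\|H^{-1}\|\,e^{-L(n-k)\gamma_n}\qquad(m\le k\le n).
\end{equation}
With $\eta=1$ this bounds the matrices with $k\ge m$. The others are reached in at most $m$ further steps of \eqref{back}, so the whole family is bounded.

For (ii) take $\ell(n)=n-\lfloor\sqrt{n/\gamma_n}\rfloor$. Since $n\gamma_n\to\infty$, we have $\ell(n)\sim n$ and $(n-\ell(n))\gamma_n\to\infty$. For large $n$ the right side of \eqref{bound} is thus at most $3\eta$ whenever $m\le k\le\ell(n)$. The remaining indices have total weight at most $P_m+P_n-P_{\ell(n)}=o(P_n)$. As $\eta$ is arbitrary, (ii) follows.
\end{proof}

Let $(p_k)$ be well spread, and let vectors $z_k$ and matrices $V_k$ satisfy $z_k/p_k\to z$ and $V_k/p_k\to V$. Then
\begin{equation}\label{ces}
\frac1{P_n}\sum_{k=1}^nG_{k,n}z_k\to-H^{-1}z,\qquad
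\frac1{P_n}\sum_{k=1}^nG_{k,n}V_kG_{k,n}^\dagger\to H^{-1}V(H^{-1})^\dagger .
\end{equation}
Indeed, by (ii) and boundedness, replacing $G_{k,n}$ by $-H^{-1}$ changes the sums by $o(P_n)$. What remains are weighted Ces\`aro means of convergent sequences.

\section{Proof of Theorem~\ref{main}}\label{sec:main}

We use the martingale central limit theorem in the following form, see \cite[Corollary 3.1]{HH80} or \cite[Theorem 6.1]{HL15}. For each $n$ let $(\zeta_{k,n})_{k\le n}$ be real, square integrable martingale differences for $(\cF_k)$. Suppose that, in probability,
$$
\sum_{k=1}^n\E[\zeta_{k,n}^2|\cF_{k-1}]\to Q\quad\text{and}\quad
\sum_{k=1}^n\E[\1_{\{|\zeta_{k,n}|>\eps\}}\zeta_{k,n}^2|\cF_{k-1}]\to0
$$
for a finite random variable $Q$ and all $\eps>0$. Then
\begin{equation}\label{mclt}
\E\bigl[\1_Ae^{i\sum_k\zeta_{k,n}}\bigr]\to\E\bigl[\1_Ae^{-Q/2}\bigr]\qquad\text{for all }A\in\cF_\infty=\sigma\bigl(\textstyle\bigcup_k\cF_k\bigr).
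\end{equation}

We may assume $\theta^*=0$. Fix $r>0$ so small that every $x$ with $\|x\|<r$ is interior to $D$ and satisfies $|x|<\eps'$ and $\|f(x)-Hx\|\le c\|x\|$. Let $\chi_k$ be the indicator of the $\cF_{k-1}$-measurable event
$$
\{\|\theta_{k-1}\|<r\}\cap\{\P(\Omega^*|\cF_{k-1})>\tfrac12\}.
$$
For the finitely many $k$ for which the expectation in (E) may be infinite, put $\chi_k=0$ instead. Then $(\chi_kD_k)$ are square integrable martingale differences. By L\'evy's zero-one law, almost surely $\chi_k=\1_{\Omega^*}$ for all large $k$.

Put $\Upsilon_1=\theta_1/\gamma_1$ and $\Upsilon_k=(\theta_k-\theta_{k-1})/\gamma_k-H\theta_{k-1}$ for $k\ge2$. Proposition~\ref{weights}(i) gives $\bar b_n\bar\theta_n=X_n+Y_n+Z_n$ with
\begin{gather*}
X_n=\sum_{k=1}^nb_kG_{k,n}R_k,\qquad Y_n=\sum_{k=1}^nb_kG_{k,n}\chi_kD_k,\\
Z_n=\sum_{k=1}^nb_kG_{k,n}(\Upsilon_k-R_k-\chi_kD_k).
\end{gather*}

\smallskip
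1) \emph{The bias.} By (C), (D) and \eqref{ces}, $X_n/B_n\to-H^{-1}\mu$ almost surely on $\Omega^*$.

\smallskip
2) \emph{The noise.} Fix $t\in\R^d$ and let $\zeta_{k,n}=S_n^{-1}b_k\,t^\dagger G_{k,n}\chi_kD_k$. By (C), (E) and \eqref{ces}, the sum of the conditional variances converges almost surely to $Q=\1_{\Omega^*}t^\dagger\Sigma t$. Since $|\zeta_{k,n}|\le Cb_k\chi_k|D_k|/S_n$ for a constant $C$, the Lindeberg condition holds on $\Omega^*$ by (E). Off $\Omega^*$ it holds because only finitely many $\chi_k$ are nonzero and $S_n\to\infty$. Now \eqref{mclt} with $A=\Omega^*$ shows that $Y_n/S_n\Rightarrow\cN(0,\Sigma)$ on $\Omega^*$.

\smallskip
3) \emph{The remainder.} If $\theta_k$ is interior to $D$, then $\Pi$ did not move its argument in step $k$. Hence, almost surely on $\Omega^*$, we have $\Upsilon_k-R_k-\chi_kD_k=f(\theta_{k-1})-H\theta_{k-1}$ for all large $k$. By (B) and the boundedness of the weights, there is a finite random variable $C'$ such that on $\Omega^*$
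$$
\|Z_n\|\le C'\Bigl(1+\sum_{k=1}^nb_k\|\theta_{k-1}\|^{1+\lambda}\Bigr)\qquad\text{for all }n.
$$
Let $\Omega_m=\{\|\theta_j\|<r\text{ for all }j\ge m\}$ with $m$ large. By (A), $\delta_{k-1}=\cO(\delta_k)$. So Lemma~\ref{L2}, Jensen's inequality and (F) give
$$
\E\Bigl[\1_{\Omega_m}\sum_{k=m+1}^nb_k\|\theta_{k-1}\|^{1+\lambda}\Bigr]=\cO\Bigl(\sum_{k=1}^nb_k\delta_k^{1+\lambda}\Bigr)=o(B_n+S_n).
$$
The events $\Omega_m$ increase and cover $\Omega^*$, and $B_n+S_n\to\infty$. Therefore $Z_n/(B_n+S_n)\to0$ in probability on $\Omega^*$.

\smallskip
4) \emph{Synthesis.} Define $\vartheta_n$ by $\bar b_n\vartheta_n=X_n+B_nZ_n/(B_n+S_n)$. Then
$$
\frac{\vartheta_n}{\eps_n^\bias}=\frac{X_n}{B_n}+\frac{Z_n}{B_n+S_n},\qquad
\frac{\bar\theta_n-\vartheta_n}{\eps_n^\diff}=\frac{Y_n}{S_n}+\frac{Z_n}{B_n+S_n},
$$
and the theorem follows from steps 1) to 3).\qed

\section{Proof of Theorem~\ref{slow}}\label{sec:pslow}

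Steps 1) and 2) cover both regimes. In the critical regime we set $\mu=0$. Let $\cF_n$ be generated by the samples of the first $n$ steps. Algorithm~\ref{algo} has the form \eqref{sa} with
$$
D_n=\1_{\{\theta_{n-1}\in O\}}(W_n-f_{s_n}(\theta_{n-1})),\qquad R_n=W_n-f(\theta_{n-1})-D_n .
$$

1) \emph{Variance and cost.} Put $\sigma=(\varphi+1)/\nu$. In both regimes $s_n\sim\sigma\log_Mn$, and $\sigma<\varphi$ by \eqref{par}. Hence $K_nM^{-s_n}\to\infty$, and the rounding in $N_{k,n}$ is negligible uniformly in $k\le s_n$. Define
$$
h_n=\sum_{k=1}^{s_n}M^{-\frac{1-\beta}2(s_n-k)},\quad
\pi_{k,n}=\frac{M^{-\frac{1-\beta}2(s_n-k)}}{h_n},\quad
(\delta_n^\diff)^2=\frac{h_nM^{(1-\beta)s_n}}{K_n}.
$$
Then $h_n\to h$ if $\beta<1$, and $h_n=s_n$ if $\beta=1$. Uniformly in $k\le s_n$,
$$
M^{-\beta k}/N_{k,n}\sim(\delta_n^\diff)^2\pi_{k,n}\qquad\text{and}\qquad M^kN_{k,n}\sim h_nK_n\pi_{k,n}.
$$
The $\pi_{k,n}$ sum to one over $k$ and tend to zero for each fixed $k$. So (VAR) and (TAIL) give $(\delta_n^\diff)^{-2}\cov(D_n|\cF_{n-1})\to\Gamma$ on $\Omega^*$. In the same way, (COST) shows that on $\Omega^*$ the cost of step $n$ is equivalent to $\kappa_Ch_nK_n$. Summing,
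\begin{equation}\label{cost}
\cost_n\sim\kappa_C\kappa_Kh_nn^{\varphi+1}.
\end{equation}
Finally, independent centred vectors satisfy $\E[|\sum_iT_i|^q]^{2/q}\le C\sum_i\E[|T_i|^q]^{2/q}$ with $C=C(q,d)$, by the Marcinkiewicz-Zygmund and Minkowski inequalities. With (TAIL) this yields, for another constant $C$,
\begin{equation}\label{qmom}
\E[|D_n|^q\,|\,\cF_{n-1}]\le C(\delta_n^\diff)^q .
\end{equation}

2) \emph{The assumptions of Theorem~\ref{main}.} For $\beta<1$ let $\Lambda_n=1$ and $\delta_n^\bias=M^{-\alpha s_n}$, and note that $M^{s_n}\asymp n^\sigma$. For $\beta=1$ let $\Lambda_n=\sqrt{\log(n+1)}$ and $\delta_n^\bias=n^{-\tau}\Lambda_n$. With $\delta_n=n^{-\tau+(1-\psi)/2}\Lambda_n$ we have in both cases
$$
\delta_n^\bias\asymp n^{-\tau}\Lambda_n=\cO(\delta_n),\qquad\delta_n^\diff\asymp n^{1/2-\tau}\Lambda_n=\delta_n/\sqrt{\gamma_n}.
$$
The ratios of consecutive terms of $(\gamma_n)$, $(b_n)$ and $(\delta_n)$ are $1+\cO(1/n)$, and $0<\psi<1$. So (A) holds for every $L>0$, and we take $L$ small enough for $\theta^*$ to be $L$-contracting. Property (B) is assumed.

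Since $\rho+1>(\varphi+1)/2\ge\tau$, we get $B_n\asymp S_n\asymp n^{\rho+1-\tau}\Lambda_n\to\infty$. Both sequences in (C) therefore satisfy $p_n=\cO(P_n/n)$, which implies (C).

On $\{\theta_{n-1}\in O\}$ we have $R_n=f_{s_n}(\theta_{n-1})-f(\theta_{n-1})$. Thus (BIAS), or (BIAS$^*$) and the choice of $s_n$, gives $R_n/\delta_n^\bias\to\mu$ on $\Omega^*$. It also gives constants $\eps'$ and $C$ such that $|R_n|\le C\delta_n^\bias$ on $\{|\theta_{n-1}-\theta^*|<\eps'\}$ for large $n$. This proves (D).

The first two parts of (E) follow from step 1). By \eqref{qmom}, the Lindeberg sum is at most a constant times
$$
S_n^{-q}\sum_{k=1}^n(b_k\delta_k^\diff)^q\le\Bigl(\max_{k\le n}b_k\delta_k^\diff/S_n\Bigr)^{q-2},
$$
which tends to zero because $b_k\delta_k^\diff=o(S_k)$ and $S_n\uparrow\infty$. The lower bound on $\psi$ in \eqref{par} gives $\delta_n^{1+\lambda}=o(\delta_n^\bias)$, and hence (F).

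As $\eps_n^\bias\asymp\eps_n^\diff$, we obtain \eqref{combined}, and both sequences in it may be replaced by equivalent ones. It remains to compute such equivalents.

\smallskip
3) \emph{The rates for $\beta<1$.} We have $M^{y_n}\sim\kappa_s(\kappa_Kn^{\varphi+1})^{1/\nu}$. We claim that, for $u>0$ and $u+v>0$,
\begin{equation}\label{riem}
\sum_{k=1}^nk^{\sigma u-1}M^{vs_k}\sim\frac{n^{\sigma u}}{\sigma u}\,M^{vy_n}\,\Psi_{u,v}(\xi_n).
\end{equation}
Since $\Psi_{u,v}$ is continuous and positive on $[0,1]$, it is enough to consider subsequences along which $\xi_n\to\xi\in[0,1]$. The sum divided by $n^{\sigma u}M^{vy_n}$ equals
$$
\int_0^1(k/n)^{\sigma u-1}M^{v(s_k-y_n)}\,dt,\qquad k=\lceil nt\rceil .
$$
The integrand is at most a constant times $1+t^{\sigma(u+v)-1}$. For fixed $t$ and large $n$ we have $s_k-y_n=\lfloor\xi_n+y_k-y_n\rfloor-\xi_n$, and this tends to $\lfloor\xi+\sigma\log_Mt\rfloor-\xi$ for almost every $t$. By dominated convergence and the substitution $z=\xi+\sigma\log_Mt$, the integral tends to
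$$
\frac{M^{-(u+v)\xi}}{\sigma u}\int_{-\infty}^\xi M^{v\lfloor z\rfloor}\,d(M^{uz})=\frac{\Psi_{u,v}(\xi)}{\sigma u}.
$$
Here $[0,\xi)$ contributes $M^{u\xi}-1$ to the last integral, and $[-j,1-j)$ contributes $(M^u-1)M^{-(u+v)j}$ for $j\ge1$. This proves \eqref{riem}.

Apply \eqref{riem} with $(u,v)=(w\nu,-\alpha)$, which is allowed since $w\nu>\nu/2>\alpha$, and with $(u,v)=((2w-1)\nu,1-\beta)$. Using $\bar b_n\sim n^{\rho+1}/(\rho+1)$ we obtain
\begin{gather*}
\eps_n^\bias\sim M^{-\alpha y_n}\Psi_{w\nu,-\alpha}(\xi_n)\sim e_n^\bias,\\
(\eps_n^\diff)^2\sim\frac{h\kappa_w^2\,M^{(1-\beta)y_n}}{\kappa_Kn^{\varphi+1}}\,\Psi_{(2w-1)\nu,1-\beta}(\xi_n)\sim(e_n^\diff)^2 .
\end{gather*}
The statement on the cost is \eqref{cost}.\qed

\section{Proof of Theorem~\ref{crit}}\label{sec:pcrit}

Steps 1) and 2) of Section~\ref{sec:pslow} give \eqref{combined} with $\mu=0$ and $(\delta_n^\diff)^2=s_n/K_n$. Since $s_n\sim\sigma\log_Mn$ and $2\rho-\varphi>-1$,
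$$
(\eps_n^\diff)^2=\frac1{\bar b_n^2}\sum_{k=1}^n\frac{k^{2\rho-\varphi}s_k}{\kappa_K(\varphi+1)}\sim\frac{\kappa_w^2\,s_n}{\kappa_Kn^{\varphi+1}}\sim(e_n^\diff)^2 .
$$
By \eqref{cost} with $h_n=s_n$, on $\Omega^*$ this is equivalent to $\kappa_w^2\kappa_Cs_n^2/\cost_n$, and $2\alpha s_n\sim\log_M\cost_n$.\qed

\appendix
\section{The $L^2$-bound}

The following estimate is classical, compare \cite[Theorem A.1]{Der19}. We use the notation of Section~\ref{sec:main}. The indicator below includes the current time, which removes the projection. The term $R_k$ is split off before orthogonality is used, since it is only adapted.

\begin{lemma}\label{L2}
Let $m$ be sufficiently large and let $J_k$ be the indicator of $\{\|\theta_j\|<r\text{ for }j=m,\dots,k\}$. Then $u_k=\delta_k^{-2}\E[J_k\|\theta_k\|^2]$ is bounded in $k\ge m$.
\end{lemma}

\begin{proof}
Let $k>m$ and $\theta_k'=\theta_{k-1}+\gamma_kf(\theta_{k-1})$. On $\{J_{k-1}=1\}$, \eqref{contr} and the choice of $r$ give $\|\theta_k'\|\le(1-(L+c)\gamma_k)\|\theta_{k-1}\|$. On $\{J_k=1\}$ the point $\theta_k$ is interior to $D$, so $\theta_k=(\theta_k'+\gamma_kD_k)+\gamma_kR_k$. We use $J_k\le J_{k-1}$, the inequality $\|x+\gamma y\|^2\le(1+c\gamma)(\|x\|^2+\frac\gamma c\|y\|^2)$, and the orthogonality of $J_{k-1}\theta_k'$ and $J_{k-1}D_k$. With (D) and (E) this gives
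\begin{align*}
\delta_k^2u_k&\le(1+c\gamma_k)\,\E\bigl[J_{k-1}\bigl(\|\theta_k'\|^2+\gamma_k^2\|D_k\|^2+\tfrac{\gamma_k}c\|R_k\|^2\bigr)\bigr]\\
&\le(1+c\gamma_k)(1-(L+c)\gamma_k)^2\,\delta_{k-1}^2u_{k-1}+C\gamma_k\delta_k^2 .
\end{align*}
By (A), $\delta_{k-1}/\delta_k\le1+L\gamma_k+o(\gamma_k)$. Hence $u_k\le(1-c\gamma_k/2)u_{k-1}+C\gamma_k$ if $m$ is large, and \eqref{ind} yields $u_k\le2C/c+r^2/\delta_m^2$.
\end{proof}

\end{document}
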